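\documentclass[runningheads]{llncs}
\usepackage{cite}
\usepackage{amsmath}
\renewcommand{\emph}[1]{\textit{\textbf{#1}}}
\renewcommand{\subsection}[1]{\paragraph{\textbf{#1.}}}

\begin{document}
\title{Zip-zip Trees: A Simpler Depth Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gila, Goodrich, and Tarjan that
the $j$-th smallest of $n$ keys in a \emph{zip-zip tree} has expected
depth $H_j+H_{n-j+1}-1+o(1)$. The proof adds a single observation to the
textbook analysis of treaps: if secondary ranks take $K$ values, then a
random rank is at least $K$ times as likely to exceed a given rank as to
equal it. No rank groups, Chernoff bounds, or exceptional events are
needed. Moreover, the proof bounds the error term by $(\ln n)/K$ for all
$n$, $j$, and $K$. Thus, $K=\omega(\log n)$ suffices, whereas the original
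proof takes $K\ge\log^4 n$. Finally, we show that this condition on $K$ is
necessary.
\end{abstract}

\section{Introduction}
The \emph{zip tree} of Tarjan, Levy, and Timmel~\cite{zip} is a binary
search tree whose shape is determined by geometrically distributed random
ranks. These ranks are much shorter than the priorities in the
\emph{treap} of Seidel and Aragon~\cite{treaps}, but they are often tied,
and the ties make the tree lopsided. The \emph{zip-zip tree} of Gila,
Goodrich, and Tarjan~\cite{zipzip} corrects this by appending to each rank
a secondary rank, uniform over $K=\lfloor\log^c n\rfloor$ values, where
$c\ge3$ and $\log$ is to base two. Their main theorem
\cite[Theorem~4]{zipzip} is that the $j$-th smallest key then has expected
depth
\[
H_j+H_{n-j+1}-1+o(1),\qquad\text{where } H_n=\sum_{m=1}^n \frac1m .
\]
Up to the $o(1)$ term, this is its expected depth in a treap.

Their proof shows that an entire search path is unlikely to be affected by
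a tie. It divides the tree into groups of nodes with equal primary rank,
determines the distribution of a group's size, and bounds the rank of the
root. It then applies a Chernoff bound to the total size of the groups
that meet the path, and a union bound to the pairs of keys in these
groups. Lastly, it splits the expectation over three events and carries
out the treap analysis conditioned on one of them. This gives the $o(1)$
term for $c\ge4$, and an $O(1)$ term for $c=3$.

In this paper, we instead compare ties with outright wins, one potential
ancestor at a time. Among $m$ keys, a given key has the strictly largest
rank with probability at most $1/m$, and its chance of tying for the
largest rank is smaller still by a factor of at least $K$. So ties change
each term, $1/m$, of the treap analysis by at most $1/(mK)$. All of the
steps above are thereby replaced with the one-line
inequality~\eqref{eq:tie} below, and symmetry is only ever applied to
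independent, unconditioned ranks.

The complete argument consists of Lemma~\ref{lem:ancestor}, which is
standard, and the proof of Theorem~\ref{thm:depth}. It relies on no
outside result, and it gives the $o(1)$ term for every $c>1$. Afterwards,
we note that the error bound is tight up to a constant factor, and that
the same proof answers a question from~\cite{zipzip} about depths in zip
trees whose geometric ranks have a large mean.

\subsection{Additional Prior Work}
Characterizing ancestors as interval maxima and summing their
probabilities is the method of Seidel and Aragon~\cite{treaps}, and it is
also the last step in~\cite{zipzip}. Tarjan, Levy, and Timmel~\cite{zip}
used the fact that, with ties, the ancestors to the left of a node are
weak maxima and those to the right are strict maxima.
Prodinger~\cite{prodinger} had earlier found the asymptotic numbers of
both kinds of left-to-right maxima for geometric random variables.

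The idea of controlling ties by the ratio of a point probability to a tail
probability is also not new. Eisenberg, Stengle, and Strang~\cite{ess} and
Brands, Steutel, and Wilms~\cite{bsw} studied ties for the maximum of
independent copies of an unbounded positive integer random variable, $X$.
Baryshnikov, Eisenberg, and Stengle~\cite{bes} showed that the probability
of such a tie vanishes as the sample grows if and only if
$\Pr(X=k)/\Pr(X\ge k)\to0$. Our contribution is to observe that this ratio
is uniformly small for zip-zip ranks, and that the depth theorem needs
nothing more.

Zip-zip trees have since been applied to string
dictionaries~\cite{ziptries} and parallel dynamic trees~\cite{mojos}, but
we know of no previous proof of the depth theorem other than the original.

\section{A Review of Zip-zip Trees}
In this section, we recall the definitions from~\cite{zip,zipzip}. Fix an
integer $K\ge1$ and keys $x_1<x_2<\cdots<x_n$. Each key independently
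receives a \emph{rank}, $R=(r_1,r_2)$, whose coordinates are independent.
The first is geometric, with $\Pr(r_1=a)=2^{-(a+1)}$ for $a=0,1,\ldots$,
and the second is uniform on $\{1,\ldots,K\}$. Ranks are ordered
lexicographically. The zip-zip tree is the binary search tree on these
keys in which every left child has a smaller rank than its parent and no
right child has a larger rank than its parent.

The \emph{depth} of a node is its number of ancestors, itself included.
This is the convention under which the formula of~\cite{zipzip} holds; if
the root is given depth~$0$, subtract~$1$ throughout.

\begin{lemma}\label{lem:ancestor}
Let $i\ne j$, and let $I$ be the set of keys between $x_i$ and $x_j$,
inclusive. Let $R$ be the rank of $x_i$, and let $M$ be the largest rank
in $I\setminus\{x_i\}$. Then $x_i$ is an ancestor of $x_j$ if and only if
either $i<j$ and $R\ge M$, or $i>j$ and $R>M$.
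\end{lemma}
\begin{proof}
Let $z$ be the lowest common ancestor of $x_i$ and $x_j$. By the
definition of the tree, $z$ is the smallest key of maximum rank in its
subtree. This subtree contains $I$, and $z\in I$; hence, $z$ is the
smallest key of maximum rank in $I$. Finally, $x_i$ is an ancestor of
$x_j$ exactly when $x_i=z$.
\qed\end{proof}

\section{Depth Analysis}
We now prove the theorem of Gila, Goodrich, and Tarjan, with an explicit
error term. Let $\delta_j$ denote the expected depth of $x_j$.

\begin{theorem}\label{thm:depth}
In a zip-zip tree with $n$ keys, for every $K\ge1$ and $1\le j\le n$,
\[
\bigl|\,\delta_j-(H_j+H_{n-j+1}-1)\,\bigr|\le\frac{\ln n}{K}.
\]
In particular, if $K=\lfloor\log^c n\rfloor$ for a constant $c>1$, then
$\delta_j=H_j+H_{n-j+1}-1+o(1)$, uniformly in $j$.
\end{theorem}
\begin{proof}
Given $m\ge2$ independent ranks, let $R=(r_1,r_2)$ be the first, let $M$
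be the maximum of the rest, and put $p_m=\Pr(R>M)$ and $q_m=\Pr(R\ge M)$.
At most one of the $m$ ranks exceeds all the others, and at least one is
a maximum. So, by symmetry,
\begin{equation}\label{eq:sym}
p_m\le \frac1m\le q_m .
\end{equation}
For any fixed rank, $s=(a,b)$, we have
\begin{equation}\label{eq:tie}
\Pr(R=s)=\frac{2^{-(a+1)}}{K}=\frac{\Pr(r_1>a)}{K}\le\frac{\Pr(R>s)}{K}.
\end{equation}
Since $M$ is independent of $R$, averaging~\eqref{eq:tie} over $s=M$ gives
$q_m-p_m\le p_m/K$. Thus, by~\eqref{eq:sym}, both $q_m-1/m$ and $1/m-p_m$
lie between $0$ and $1/(mK)$.

By Lemma~\ref{lem:ancestor}, with $m=|i-j|+1$, the key $x_i$ is an
ancestor of $x_j$ with probability $q_m$ if $i<j$ and $p_m$ if $i>j$.
Hence,
\begin{equation}\label{eq:sum}
\delta_j=1+\sum_{m=2}^{j}q_m+\sum_{m=2}^{n-j+1}p_m .
\end{equation}
Replacing each summand with $1/m$ turns the right side into
$H_j+H_{n-j+1}-1$. Doing so lowers the first sum and raises the second,
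each by at most $\sum_{m=2}^n 1/(mK)\le(\ln n)/K$.
\qed\end{proof}

The numerical bounds stated in~\cite{zipzip} follow, now under a weaker
hypothesis.

\begin{corollary}
Suppose $K=\omega(\log n)$, and let $\gamma=0.5772\ldots$ be Euler's
constant.
\begin{enumerate}
\item Both $\delta_1$ and $\delta_n$ are
$\ln n+\gamma+o(1)\le0.6932\log n+\gamma+o(1)$.
\item Every $\delta_j$ is at most
$2\ln n-1+o(1)\le1.3863\log n-1+o(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:depth} and
$H_n=\ln n+\gamma+o(1)$. For the second, harmonic numbers have decreasing
increments, so
\[
H_j+H_{n-j+1}\le 2H_{\lceil (n+1)/2\rceil}=2\ln n+2(\gamma-\ln2)+o(1),
\]
and $\gamma<\ln 2$.
\qed\end{proof}

\section{Varying the Ranks}
In this section, we record two by-products of the proof. Neither is needed
for Theorem~\ref{thm:depth}.

\subsection{The Range of the Secondary Ranks}
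Inequality~\eqref{eq:tie} can be reversed at the cost of a factor of two,
which shows exactly how large $K$ has to be.

\begin{theorem}
In a zip-zip tree with $n$ keys, $\delta_n-\delta_1\ge(H_n-1)/(2K)$.
Consequently, $\delta_j=H_j+H_{n-j+1}-1+o(1)$ holds uniformly in $j$ if
and only if $K=\omega(\log n)$.
\end{theorem}
\begin{proof}
For any rank, $s=(a,b)$, we have
$\Pr(R\ge s)\le\Pr(r_1\ge a)=2K\Pr(R=s)$. Averaging over $s=M$ and
using~\eqref{eq:sym} gives $q_m-p_m\ge q_m/(2K)\ge1/(2mK)$. Thus,
by~\eqref{eq:sum},
\[
\delta_n-\delta_1=\sum_{m=2}^n(q_m-p_m)\ge\frac{H_n-1}{2K}.
\]
If $\delta_1$ and $\delta_n$ are both $H_n+o(1)$, this forces
$K=\omega(\log n)$. The converse follows from Theorem~\ref{thm:depth}.
\qed\end{proof}

\subsection{Geometric Ranks with a Large Mean}
Tarjan, Levy, and Timmel~\cite{zip} suggested balancing a zip tree by
raising the mean of its geometric ranks, with no secondary ranks. Gila,
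Goodrich, and Tarjan~\cite{zipzip} found that this works in experiments,
and asked for provable bounds on depth and height when the mean grows with
$n$. We obtain the following for depth.

\begin{theorem}
Suppose each of the $n$ keys of a zip tree independently has rank
$a=0,1,\ldots$ with probability $\theta(1-\theta)^a$, where $0<\theta<1$.
Then, for every $j$,
\[
\bigl|\,\delta_j-(H_j+H_{n-j+1}-1)\,\bigr|\le\frac{\theta\ln n}{1-\theta}.
\]
For $\theta=1/\log^2 n$, this error is $o(1)$, and with probability at
least $1-1/n$ every rank fits in $O(\log\log n)$ bits.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:depth} uses the distribution of $R$ only
through the inequality $\Pr(R=s)\le\Pr(R>s)/K$. Here, this holds with
equality for the real number $K=(1-\theta)/\theta$. Also, the probability
that some rank is at least $t=\lceil(2\ln n)/\theta\rceil$ is at most
$n(1-\theta)^t\le1/n$, and $t=O(\log^3 n)$ when $\theta=1/\log^2 n$.
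\qed\end{proof}

\section{Future Work}
Our argument considers each potential ancestor separately, so it bounds
expected depths but not the height. It would be interesting to find an
equally short comparison between the height of a zip-zip tree and that of
a treap.

\end{document}
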